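\documentclass[aps,prd,floats,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Lower bounds on high energy neutrino cross-sections without a
low-$x$ parametrisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the high energy neutrino-nucleon
cross-section which assume no functional form for the parton
distribution functions (PDFs) at $x<10^{-4}$. Rescaling $x$ in the
input PDFs is equivalent to rescaling the neutrino energy. The largest
loss which the low-$x$ extrapolation can cause is therefore bounded by
an existing calculation, read at a lower energy and at its full
perturbative order. The one dynamical hypothesis is that non-negative
inputs give non-negative cross-sections; this is proved at leading
order and assumed beyond it. For PDFs which agree with the CT18 NNLO fit
at $x\ge10^{-4}$ we obtain
$\sigma(E)\ge\sigma_{\rm CT18}(E)-\frac12\sigma_{\rm CT18}(E/1000)$,
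provided that at lower $x$ the input gluon is non-negative and the quark
momentum densities do not fall. The loss is then at most about 6\% at
$5\times10^{11}$~GeV. With positivity alone it is at most about 28\%.
A further bound limits the effect of low-$x$ dynamics confined to
$Q^2<7$~GeV$^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A neutrino of energy $E$ scatters off a nucleon mainly at
$Q^2\sim M_W^2$ and $x\gtrsim M_W^2/s$, where $s=2m_NE$. At the highest
cosmic energies this reaches $x\sim10^{-8}$, some four decades below the
range in which HERA measured structure functions at perturbative scales.
Calculations of the cross-section cover the gap by continuing a fitted
input to low $x$. The uncertainty they quote describes the continuations
that the fit happens to contain, and does not constrain the others.

This matters when the prediction is used to test QCD. Cooper-Sarkar and
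Sarkar (CSS)~\cite{CSS} computed the cross-section in the NLO DGLAP
formalism and proposed that a measurement well below their band would be
evidence for $\ln(1/x)$ resummation or gluon recombination. The
cross-section is now being extracted from IceCube data~\cite{Hajjar}, and
there are proposals to measure it at much higher
energies~\cite{Anchordoqui}. To draw such a conclusion one must first
exclude a simpler explanation, namely that the evolution is conventional
but the unmeasured input is smaller than was assumed. This calls for a
bound which holds for all continuations at once.

The CSS calculation has since been updated with newer
PDFs~\cite{CTW,CSMS}. It has been taken to NNLO with low-$x$ resummation
and LHCb charm data~\cite{BGR}, and supplemented with approximate N$^3$LO
terms~\cite{Xie}, low-$Q^2$ effects~\cite{Weigel} and electroweak
corrections~\cite{Gauld}. The extrapolation error is nevertheless still
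estimated by sampling. In Ref.~\cite{CSMS} the downward uncertainty at
$5\times10^{11}$~GeV is 2\% or 20\%, according to whether one PDF member
with a negative gluon is retained. Ref.~\cite{Xie} compares a few
extrapolation procedures, and Ref.~\cite{Weigel} finds a symmetrised PDF
uncertainty of 54\% at $5\times10^{12}$~GeV, mostly from low $x$.

The physical reason to expect a floor is well known: evolution generates
low-$x$ partons from parents at larger $x$~\cite{DeRujula,BallForte}. The
earlier work closest to ours is that of Gl\"uck, Kretzer and
Reya~\cite{GKR} (see also Ref.~\cite{FMR}). They predicted the neutrino
cross-section from a particular input which vanishes at low $x$, but did
not derive a bound.

We go beyond these calculations in three ways. First, we replace the
estimate of the downward extrapolation error by an inequality valid for
an infinite-dimensional class of inputs; we know of no earlier result of
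this kind. Second, the inequality involves only cross-sections which have
already been computed, so no perturbative accuracy is given up. Third,
for the CT18 input underlying Ref.~\cite{Xie}, our main bound is within
about 6\% of the best possible one. We do not revise the central
predictions, or the experimental errors from the measured region.

\section{Formalism}
\label{sec:form}

We write the charged current (CC) cross-section as
\begin{equation}
 \sigma(s)=\sigma_W\int_{Q_0^2}^{s}\frac{M_W^2\,{\rm d}Q^2}{(Q^2+M_W^2)^2}
 \int_{Q^2/s}^1\frac{{\rm d}x}{x}\,
 \left[Y_+F_2-y^2F_{\rm L}\pm Y_-xF_3\right],
\label{eq:sigma}
\end{equation}
where $y=Q^2/xs$, $Y_\pm=1\pm(1-y)^2$, the lower sign is for
antineutrinos, and $\sigma_W=G_{\rm F}^2M_W^2/4\pi=27.2$~pb. Scattering at
$Q^2$ below the input scale $Q_0^2$, and the target mass, are negligible
at the energies considered.

Let $f_i(x)$ be the \emph{momentum} density of parton $i$ at $Q_0^2$, so
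that $f_g=xg(x,Q_0^2)$ and so on, with $f_i=0$ for $x>1$. Evolution,
threshold matching and coefficient functions all act by convolution. Each
of the three structure functions in Eq.~(\ref{eq:sigma}), labelled by $a$,
therefore has the form
\begin{equation}
 \sum_i\int_x^1{\rm d}z\,W_{ai}(z,Q^2)\,f_i(x/z).
\end{equation}
This holds at any order, with or without $\ln(1/x)$ resummation and heavy
quark masses. Call the three $y$-dependent factors in
Eq.~(\ref{eq:sigma}) $Y_a(y)$. Changing the integration variable from $x$
to $x/z$ gives
\begin{equation}
 \sigma(s)=\sum_i\int_0^1\frac{{\rm d}x}{x}\,f_i(x)\,\hat\sigma_i(xs),
\label{eq:dressed}
\end{equation}
where
\begin{equation}
 \hat\sigma_i(\hat s)=\sigma_W\int_{Q_0^2}^{\hat s}
 \frac{M_W^2\,{\rm d}Q^2}{(Q^2+M_W^2)^2}
 \int_{Q^2/\hat s}^1{\rm d}z\sum_a
 Y_a\!\left(\frac{Q^2}{z\hat s}\right)W_{ai}(z,Q^2)
\end{equation}
is the cross-section on a parton resolved at $Q_0^2$, including its
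subsequent branching. We need only two properties of $\hat\sigma_i$.

The first is that it depends on $x$ and $s$ only through their product.
For $0<\kappa\le1$, the substitution $x\to\kappa x$ then gives
\begin{equation}
 \sum_i\int_0^1\frac{{\rm d}x}{x}\,f_i(x/\kappa)\,\hat\sigma_i(xs)
 =\sigma(\kappa s).
\label{eq:dilation}
\end{equation}
A table of cross-sections against energy thus also gives the response, at
fixed energy, to every rescaled copy of the input.

The second property is positivity,
\begin{equation}
 \hat\sigma_i(\hat s)\ge0 .
\label{eq:pos}
\end{equation}
At leading order this follows from the probabilistic form of the
evolution~\cite{Durand,CollinsQiu}, by an argument which we recall. Cut
off the soft singularities at $z=1-\epsilon$ and collect the virtual terms
into constants $\Gamma_i$. With
${\rm d}\tau=(\alpha_{\rm s}/2\pi)\,{\rm d}\ln Q^2$, the evolution
equation becomes
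\begin{equation}
 f_i(x,\tau)={\rm e}^{-\Gamma_i\tau}f_i(x)
 +\int_0^\tau{\rm d}\tau'\,{\rm e}^{-\Gamma_i(\tau-\tau')}
 \sum_j\int_x^{1-\epsilon}{\rm d}z\,P_{ij}(z)\,f_j(x/z,\tau').
\end{equation}
The real emission kernels $P_{ij}$ are non-negative, and bounded on the
range of integration. Iteration therefore converges, and every term is
non-negative if the input is. The sign survives the limit $\epsilon\to0$
and the continuous matching at flavour thresholds. Finally, the bracket in
Eq.~(\ref{eq:sigma}) is a sum of evolved densities with weights
proportional to $1$ or $(1-y)^2$. Every non-negative input thus gives
$\sigma\ge0$, which is Eq.~(\ref{eq:pos}).

Beyond leading order \emph{we assume} Eq.~(\ref{eq:pos}). It can fail only
if the corrections cancel the entire leading term, in which case some
non-negative input would have a negative total cross-section. Fixed-order
$\overline{\rm MS}$ results can do this close to the partonic threshold, so
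we require Eq.~(\ref{eq:pos}) only for $\hat s\ge\hat s_c=100$~GeV$^2$.
Partons with $xs<\hat s_c$ contribute of order
$G_{\rm F}^2\hat s_c/\pi=1.7$~pb per unit of $f_i$. We neglect this against
cross-sections of several thousand pb. For $E\le5\times10^{12}$~GeV only
$x\ge10^{-11}$ then needs to be considered.

Now let $f_i^0$ be the input of a published fit and $\sigma_0(s)$ its
cross-section. Let $f_i$ be any other input, with cross-section
$\sigma(s)$ in the same theory. Suppose that one measure $\mu$, common to
all parton species, satisfies
\begin{equation}
 f_i^0(x)-f_i(x)\le\int\mu({\rm d}\kappa)\,f_i^0(x/\kappa)
 \qquad\mbox{for all $i$ and $x$.}
\label{eq:cover}
\end{equation}
Multiply by $\hat\sigma_i(xs)/x\ge0$, integrate over $x$, sum over $i$ and
use Eq.~(\ref{eq:dilation}). The result is
\begin{equation}
 \sigma(s)\ge\sigma_0(s)-\int\mu({\rm d}\kappa)\,\sigma_0(\kappa s).
\label{eq:master}
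\end{equation}
Exchanging $f_i$ and $f_i^0$ on the left of Eq.~(\ref{eq:cover}) gives the
corresponding upper bound.

The kernels have dropped out of Eq.~(\ref{eq:master}), and
Eq.~(\ref{eq:cover}) concerns only the input functions. The bound is
useful because a deficit confined to $x<x_0$ can be covered by copies with
$\kappa$ not much larger than $x_0$, for which
$\sigma_0(\kappa s)\ll\sigma_0(s)$. The argument applies unchanged to
neutral currents. It makes no use of the sum rules, which could only narrow
the class of inputs.

\section{Results}
\label{sec:results}

We take $x_0=10^{-4}$ as the edge of the measured region. Unless stated
otherwise we require $f_i\ge f_i^0$ for $x\ge x_0$, which includes exact
agreement with the fit. Since $f_i^0\ge0$, Eq.~(\ref{eq:cover}) then holds
there for any positive $\mu$, and needs checking only for $x<x_0$. If all
the lower limits imposed on $f_i$ are relaxed by a factor $1-\varepsilon$,
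the floors below are multiplied by the same factor.

We begin with the CT18 NNLO fit~\cite{CT18}, whose neutrino cross-sections
are tabulated in Ref.~\cite{Xie}.\footnote{The tables extrapolate the PDF
grid below $x=10^{-9}$. That region supplies at most 3\% of the
cross-section at $10^{12}$~GeV~\cite{Xie}.} Its input at $Q_0=1.3$~GeV has
the form
\begin{equation}
 f^0(x)=a_0\,x^{a_1}\phi(x),\qquad
 \phi(x)=(1-x)^{a_2}\sum_{k=0}^n b_k\binom nk t^k(1-t)^{n-k},
\label{eq:ct18}
\end{equation}
with $t=\sqrt x$ for the valence quarks and the gluon, and
$t=1-(1-\sqrt x)^4$ for the sea. The parameters are given in
Table~\ref{tab:par}, and values obtained by substitution in
Table~\ref{tab:val}. For $x\le0.1$, differentiation of
Eq.~(\ref{eq:ct18}) shows that the three sea densities and $\phi_g$
decrease with $x$, while the valence densities increase.

\begin{table}[tbh]
\centering
\begin{tabular}{| c || c | c | c | l |}
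\hline
 & $a_0$ & $a_1$ & $a_2$ & $b_0,\dots,b_n$\\
\hline\hline
$u_{\rm v}$ & 3.385 & 0.763 & 3.036 & $2.134,\ -0.148,\ 2.565,\ 1.382,\ 1$\\
$d_{\rm v}$ & 0.490 & 0.763 & 3.036 & $6.797,\ 3.030,\ 7.565,\ 1.382,\ 1$\\
$g$ & 2.690 & 0.531 & 3.148 & $10.345,\ -2.660,\ 1.354,\ 1$\\
$\bar u$ & 0.414 & $-0.022$ & 7.737 & $1,\ 0.618,\ 0.195,\ 0.871,\ 0.267,\ 0.733$\\
$\bar d$ & 0.414 & $-0.022$ & 7.737 & $1,\ 0.292,\ 0.647,\ 0.474,\ 0.741,\ 1$\\
$s=\bar s$ & 0.288 & $-0.022$ & 10.31 & $1,\ 0.466,\ 0.466,\ 0.225,\ 0.225,\ 1$\\
\hline
\end{tabular}
\caption{The CT18 NNLO input~\cite{CT18}, with the polynomial coefficients
written out as in Eq.~(\ref{eq:ct18}).}
\label{tab:par}
\end{table}

\begin{table}[tbh]
\centering
\begin{tabular}{| c || c | c | c | c | c || c | c |}
\hline
$x$ & $f^0_{\bar u}$ & $f^0_{\bar d}$ & $f^0_s$ & $V$ & $\phi_g$
 & $R_{\rm A}$ & $R_{\rm B}$\\
\hline\hline
$10^{-1}$ & 0.104 & 0.144 & 0.048 & 0.838 & 1.749 & & \\
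$5\times10^{-2}$ & 0.158 & 0.189 & 0.067 & 0.582 & 3.35 & & \\
$3\times10^{-2}$ & 0.186 & 0.207 & 0.085 & 0.436 & 4.55 & & \\
$10^{-2}$ & 0.234 & 0.234 & 0.138 & 0.226 & 6.72 & & \\
$10^{-3}$ & 0.373 & 0.336 & 0.247 & 0.049 & 9.13 & & \\
$10^{-4}$ & 0.468 & 0.444 & 0.318 & 0.009 & 9.96 & & \\
\hline
$5\times10^{-5}$ & 0.487 & 0.468 & 0.333 & & & 0.30 & 2.20\\
$3\times10^{-5}$ & 0.499 & 0.483 & 0.342 & & & 0.36 & 2.10\\
$10^{-5}$ & 0.520 & 0.510 & 0.359 & & & 0.48 & 2.36\\
$10^{-6}$ & 0.557 & 0.553 & 0.386 & & & 0.49 & 2.38\\
$10^{-7}$ & 0.589 & 0.588 & 0.409 & & & 0.43 & 1.66\\
$10^{-8}$ & 0.620 & 0.620 & 0.431 & & & 0.40 & 1.36\\
$10^{-10}$ & 0.687 & 0.687 & 0.478 & & & 0.48 & 1.34\\
$10^{-11}$ & 0.723 & 0.723 & 0.503 & & & 0.47 & 1.23\\
\hline
\end{tabular}
\caption{Values of the CT18 input, where
$V=f^0_{u_{\rm v}}+f^0_{d_{\rm v}}$. The ratios $R_{\rm A}$ and
$R_{\rm B}$, defined in Eqs.~(\ref{eq:RA}) and (\ref{eq:RB}), refer to the
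interval between the given row and the one above it.}
\label{tab:val}
\end{table}

Our main result (case A) concerns inputs which, for $x<x_0$, obey
\begin{equation}
 f_g(x)\ge0,\qquad f_q(x)\ge f_q^0(x_0)
 \quad\mbox{for every quark and antiquark $q$,}
\label{eq:classA}
\end{equation}
and are otherwise arbitrary. The gluon may vanish altogether. The quark
condition holds if the momentum densities do not fall as the photon-nucleon
energy increases, which is the trend of the $F_2$ data. For all such inputs
\begin{equation}
 \sigma(E)\ge\sigma_{\rm CT18}(E)-\tfrac12\,\sigma_{\rm CT18}(E/1000).
\label{eq:A}
\end{equation}

To prove this we verify Eq.~(\ref{eq:cover}) with a weight $1/2$ at
$\kappa=10^{-3}$. The gluon deficit is at most $f_g^0(x)$, and for
$x\le x_0$
\begin{equation}
 \frac{f_g^0(x)}{f_g^0(10^3x)}\le
 10^{-3\times0.531}\,\frac{\phi_g(0)}{\phi_g(0.1)}
 =0.0255\times\frac{10.345}{1.749}<0.16 .
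\label{eq:gluon}
\end{equation}
For a sea quark on an interval $x_a\le x\le x_b\le x_0$, monotonicity gives
\begin{equation}
 \frac{f_q^0(x)-f_q^0(x_0)}{f_q^0(10^3x)}\le
 \max_{q=\bar u,\bar d,s}\frac{f_q^0(x_a)-f_q^0(x_0)}{f_q^0(10^3x_b)}
 \equiv R_{\rm A}.
\label{eq:RA}
\end{equation}
Table~\ref{tab:val} shows that $R_{\rm A}<1/2$ on eight intervals which
together cover $10^{-11}\le x\le x_0$. For $u$ and $d$, the valence part
lowers the numerator on the left of Eq.~(\ref{eq:RA}) and raises the
denominator, so the same bound applies. This establishes
Eq.~(\ref{eq:A}), for neutrinos and antineutrinos separately.

The input gluon is poorly known even somewhat above $x_0$. We therefore
also allow it to be any non-negative function for all $x<10^{-3}$, keeping
the quark condition (case A$'$). Take $\kappa=10^{-2}$, for which
$\kappa^{0.531}=0.0867$. The ratio $f_g^0(x)/f_g^0(100x)$ is at most
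$0.0867\times10.345/6.72<0.14$ for $x\le10^{-4}$, and at most
$0.0867\times9.96/1.749<0.5$ for $10^{-4}\le x\le10^{-3}$. The quark
deficits remain covered because the sea obeys
$f_q^0(100x)\ge f_q^0(10^3x)$. Hence
\begin{equation}
 \sigma(E)\ge\sigma_{\rm CT18}(E)-\tfrac12\,\sigma_{\rm CT18}(E/100).
\label{eq:Aprime}
\end{equation}

Next we drop the quark condition and require only $f_i\ge0$ for $x<x_0$
(case B). Here we consider the average $\bar\sigma$ of the $\nu$ and
$\bar\nu$ CC cross-sections on an isoscalar nucleon. Isospin and CP give
$u$, $d$, $\bar u$ and $\bar d$ a common $\hat\sigma$, which the strange
quarks share up to a non-singlet term. At leading order, with massless
quarks, this term is non-negative and comes from
$Y_-x(s+\bar s-c-\bar c)$ in the averaged bracket of
Eq.~(\ref{eq:sigma}).

The strange deficit is at most $2\times0.503$. Non-singlet evolution does
not increase the maximum of a momentum density, because it is a positive
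average with $\int_0^1P_{qq}\,{\rm d}z=0$. Since
$\int_0^1Y_-\,{\rm d}y/y=3/2$, the non-singlet term can lose at most
$\sigma_{\rm NS}=1.01\times\frac32\sigma_W\simeq41$~pb. This does not grow
with energy and is below 1\% of $\bar\sigma$ for $E\ge10^8$~GeV, so its
leading order value suffices.

It remains to cover the singlet $\Sigma^0=V+S$, where
$S=2(f^0_{\bar u}+f^0_{\bar d}+f^0_s)$. On each interval
\begin{equation}
 \frac{\Sigma^0(x)}{\Sigma^0(10^3x)}\le
 \frac{S(x_a)+V(x_0)}{S(10^3x_b)+V(10^3x_a)}\equiv R_{\rm B}.
\label{eq:RB}
\end{equation}
Table~\ref{tab:val}, in which $V$ is dropped from the denominator where it
is not listed, gives $R_{\rm B}<2.4$. Together with
Eq.~(\ref{eq:gluon}) this yields
\begin{equation}
 \bar\sigma(E)\ge\bar\sigma_{\rm CT18}(E)
 -2.4\,\bar\sigma_{\rm CT18}(E/1000)-\sigma_{\rm NS}.
\label{eq:B}
\end{equation}

An $\overline{\rm MS}$ gluon need not be positive at a scale as low as
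1.3~GeV~\cite{CRS,CFGH}, and the method also covers this possibility. On
$0.01\le x\le0.1$ the function $f_g^0$ has a single maximum, and its end
values are 1.57 and 1.385. For any $x\le x_0$, one of the points $10^jx$
with $j\ge3$ lies in this range, so that
$\sum_{j\ge3}f_g^0(10^jx)\ge1.38$. A change of the gluon at $x<x_0$ which
is bounded in magnitude by $\Delta$, but has arbitrary sign and shape,
therefore gives
\begin{equation}
 |\delta\sigma(E)|\le\frac{\Delta}{1.38}\sum_{j\ge3}
 \sigma_{\rm CT18}(10^{-j}E).
\label{eq:neg}
\end{equation}
To admit gluons as negative as $-\Delta$, one subtracts this amount from
the floors above.

Eqs.~(\ref{eq:A}), (\ref{eq:Aprime}), (\ref{eq:B}) and (\ref{eq:neg}) are
to be used with the CT18 cross-sections. Their relative size depends only
on the ratios $\sigma_0(\kappa s)/\sigma_0(s)$, which vary little between
fits. In Table~\ref{tab:loss} we illustrate it using the ratios from the
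benchmark table of Ref.~\cite{CSMS}. The percentages are therefore
approximate. The CSS values of $\sigma_0(E/1000)/\sigma_0(E)$ differ from
those used by at most about 16\%, and a change of that size moves column A
by less than one percentage point.

\begin{table}[tbh]
\centering
\begin{tabular}{| c || c | c || c | c | c | c |}
\hline
$E$ [GeV] & $\sigma_0(E/1000)/\sigma_0(E)$ & $\sigma_0(E/100)/\sigma_0(E)$
 & A & A$'$ & B & Eq.~(\ref{eq:neg}), $\Delta=1$\\
\hline\hline
$10^8$ & 0.044 & 0.144 & 2\% & 7\% & 11\% & 4\%\\
$10^9$ & 0.063 & 0.173 & 3\% & 9\% & 15\% & 6\%\\
$10^{10}$ & 0.079 & 0.200 & 4\% & 10\% & 19\% & 9\%\\
$10^{11}$ & 0.100 & 0.229 & 5\% & 11\% & 24\% & 12\%\\
$5\times10^{11}$ & 0.116 & 0.253 & 6\% & 13\% & 28\% & 14\%\\
\hline
\end{tabular}
\caption{Largest fractional reduction of the CC cross-section which the
low-$x$ extrapolation can produce. The energy ratios are taken from
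Ref.~\cite{CSMS}.}
\label{tab:loss}
\end{table}

The CT18 input itself satisfies Eq.~(\ref{eq:classA}). The true minimum
over that class therefore lies between the right-hand side of
Eq.~(\ref{eq:A}) and $\sigma_{\rm CT18}$, and the floor cannot be raised by
more than the entries in column A. The central prediction is thus already
close to the smallest cross-section that any such continuation can give.
This is because the CT18 gluon dies away at low $x$ and its sea is nearly
flat, leaving little to remove. A large extrapolation error within this
class must point almost entirely upwards, which a symmetrised uncertainty
does not convey.

These bounds use linear evolution from 1.3~GeV. To allow for new dynamics
at somewhat higher scales we turn to the CSS calculation, which starts at
$Q_0^2=7$~GeV$^2$. Its gluon and total sea, which we treat as a single
species as the fit does, have the form
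\begin{equation}
 f^0(x)=p_1\,x^{-\lambda}(1-x)^\eta(1+p_5x).
\end{equation}
The fitted parameters are not listed in Ref.~\cite{CSS}. We assume that
they lie in the range
\begin{equation}
 0.1\le\lambda\le\tfrac14,\qquad 0\le\eta\le10,\qquad 0\le p_5\le10 .
\label{eq:range}
\end{equation}
The parent ZEUS-S fit~\cite{ZEUS} has $(\lambda,\eta,p_5)=(0.235,8.9,6.8)$
for the sea and $(0.20,6.2,0)$ for the gluon. For $x<x_0$ we require only
$f(x)\ge f^0(x_0)$ for the sea and the gluon, with the valence densities
unchanged. The rise may thus stop dead at the edge of the data. Then
\begin{equation}
 \sigma(s)\ge\sigma_{\rm CSS}(s)
 -1.12\int_0^{s/400}\frac{{\rm d}s'}{s'}\,\sigma_{\rm CSS}(s').
\label{eq:C}
\end{equation}

For the proof, take $\mu=1.12\,{\rm d}\kappa/\kappa$ on
$0<\kappa\le1/400$. The right-hand side of Eq.~(\ref{eq:cover}) is then
$1.12\int_w^1f^0(z)\,{\rm d}z/z$, with $w=400x$. We have
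\begin{equation}
 \int_w^1\frac{(1-z)^{10}}{z^{1+\lambda}}\,{\rm d}z
 \ge\frac{w^{-\lambda}-1}{\lambda}
 -\int_0^1\frac{1-(1-z)^{10}}{z^{1+\lambda}}\,{\rm d}z
 =\frac{w^{-\lambda}-N}{\lambda},
\end{equation}
where integration by parts gives
\begin{equation}
 N=10\int_0^1z^{-\lambda}(1-z)^9\,{\rm d}z
 =\prod_{k=1}^{10}\frac{k}{k-\lambda}.
\end{equation}
As $N$ is the mean of $z^{-\lambda}$ in a probability distribution,
$N^{1/\lambda}$ increases with $\lambda$. At $\lambda=1/4$ one finds
$N=2.1995$, so $N\le23.5^\lambda$ throughout Eq.~(\ref{eq:range}). Using
also $\lambda\,400^\lambda\le1.1181$, we obtain for $x\le x_0$
\begin{equation}
 1.12\int_w^1\frac{{\rm d}z}{z}\,f^0(z)\ge
 \frac{1.12\,p_1}{\lambda\,400^\lambda}
 \left(x^{-\lambda}-9400^\lambda\right)
 \ge1.001\,p_1\left(x^{-\lambda}-9400^\lambda\right).
\label{eq:lower}
\end{equation}
The deficit, on the other hand, satisfies
\begin{equation}
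 f^0(x)-f^0(x_0)\le p_1(1+p_5x_0)
 \left[x^{-\lambda}-x_0^{-\lambda}(1-x_0)^{10}\right].
\end{equation}
Here $1+p_5x_0\le1.001$, and $x_0^{-\lambda}(1-x_0)^{10}\ge9400^\lambda$
for $\lambda\ge0.1$. The deficit is therefore below
Eq.~(\ref{eq:lower}), which proves Eq.~(\ref{eq:C}).

Table~\ref{tab:css} evaluates this floor from the neutrino entries in the
two tables of Ref.~\cite{CSS}. We use the trapezoidal rule in $\ln s$,
which overestimates the subtraction because the tabulated cross-section is
convex in that variable. CSS omitted the positive $b$ quark
contribution~\cite{CSMS}, so the absolute floor is conservative in this
respect too.

\begin{table}[tbh]
\centering
\begin{tabular}{| c || c | c || c | c |}
\hline
$s$ [GeV$^2$] & $\sigma_{\rm CSS}$ [pb] & integral in Eq.~(\ref{eq:C}) [pb]
 & floor [pb] & floor$/\sigma_{\rm CSS}$\\
\hline\hline
$2\times10^8$ & 4022 & 560 & 3390 & 0.84\\
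$2\times10^9$ & 9082 & 1922 & 6920 & 0.76\\
$2\times10^{10}$ & 19379 & 5550 & 13100 & 0.68\\
$2\times10^{11}$ & 39434 & 14330 & 23300 & 0.59\\
$10^{12}$ & 63088 & 26470 & 33400 & 0.53\\
\hline
\end{tabular}
\caption{Floor on the NLO CC cross-section when the sea and gluon at
7~GeV$^2$ are required only not to fall below their values at $x=10^{-4}$.
The parameter range of Eq.~(\ref{eq:range}) is assumed.}
\label{tab:css}
\end{table}

This bound is independent of what happens at $x<x_0$ below 7~GeV$^2$,
provided the densities which emerge at that scale have not turned over.
For orientation, the saturation scale of Ref.~\cite{GBW},
$Q_{\rm s}^2\simeq(3\times10^{-4}/x)^{0.29}$~GeV$^2$, reaches 7~GeV$^2$ at
$x\simeq4\times10^{-7}$. This is about the value of $M_W^2/s$ at
$E=10^{10}$~GeV, where Table~\ref{tab:css} permits a reduction of at most
about one third.

\section{Conclusions}
\label{sec:conc}

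The downward error from extrapolating PDFs to low $x$ can be bounded
without choosing an extrapolation. Eq.~(\ref{eq:master}) expresses the
bound through the cross-section at lower energies, and so can be attached
to any collinear calculation whose input is known. For CT18 the loss at
$10^{10}$~GeV is at most about 4\% if the gluon is non-negative and the
quark densities do not fall, and at most about 19\% from positivity alone.
The constants depend only on the input functions, so they survive the
addition of higher orders or of $\ln(1/x)$ resummation as long as that
input is kept.

The scope of these results is limited in several ways. Positivity of
$\hat\sigma_i$ is proved only at leading order, so the NLO and NNLO floors
are conditional on it. Table~\ref{tab:css} also depends on
Eq.~(\ref{eq:range}). The experimental errors from the measured region
must still be propagated, so Table~\ref{tab:loss} bounds one component of
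the published error bands rather than replacing them. Nuclear shadowing
must be included separately, and non-linear corrections above the input
scale are not covered.

Subject to these conditions, the test proposed by CSS acquires definite
thresholds. A free-nucleon cross-section significantly below
Eq.~(\ref{eq:B}) could not be explained by any non-negative continuation of
the input. One below Eq.~(\ref{eq:C}) could not be explained by saturation
which merely halts the growth of the densities below 7~GeV$^2$. It would
require that they actually fall towards low $x$, or that linear evolution
fails at higher scales.

\end{document}
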